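# On the Hardness of Finding Minimum Temporal Spanners at the Gossip Bound and with Small Vertex Cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spanner of a temporal graph is a spanning subgraph in which all vertices reach each other by chronological paths. Finding a minimum spanner was recently shown to be NP-hard in simple and proper ("happy") temporal graphs, and polynomial when the vertex cover number $d$ of such a graph is constant. This leaves open whether the problem is fixed-parameter tractable in $d$.

We answer this question negatively. Every spanner of a happy graph has at least $2n-4$ edges, and we show that deciding whether this bound is attained is already NP-complete and W[1]-hard for $d$. We also locate the exponent of the running time. For an arbitrary budget, the problem is solvable in time $n^{O(d^2)}$, and the Exponential Time Hypothesis excludes time $f(d)\,n^{O(d^{2-\epsilon})}$ for every $\epsilon>0$. For the budget $2n-4$, time $n^{O(d)}$ is achievable and optimal under the same hypothesis. The reductions build on the connector gadget that Casteigts, Komusiewicz, and Morawietz introduced for temporally connected subgraphs.

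## 1 Introduction

A *temporal graph* $\mathcal G$ is an undirected graph whose edges carry time labels. It is *happy* if each edge has one label and adjacent edges have different labels [9]. A *temporal path* in a happy graph is a path with increasing labels, and $u$ *reaches* $v$ if such a path leads from $u$ to $v$. The graph is *temporally connected* (TC) if every vertex reaches every other one. A *spanner* is a TC spanning subgraph. In happy graphs, strict and non-strict paths coincide, as do the tasks of minimizing edges and minimizing labels. A hardness result for these graphs therefore covers all the usual variants.

Spanners are the temporal counterpart of spanning trees, but their size varies widely. By the classical gossip theorem [5], a happy TC graph on $n\ge4$ vertices has at least $2n-4$ edges. Kempe, Kleinberg, and Kumar [16] gave graphs whose spanners need $\Omega(n\log n)$ edges, and Axiotis and Fotakis [4] raised this to $\Omega(n^2)$. For complete graphs, Baligács [6] recently proved that $7n$ edges suffice.

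The first hardness results for minimum spanners used several labels per edge or equal labels on adjacent edges [1, 4]. In the former setting, Casteigts and Corsini [8] showed that it is NP-hard even to decide whether some spanner is a tree. The happy case was settled by Casteigts, Döring, Molter, and Zehavi [10], who proved NP-hardness. They also gave an XP algorithm for happy graphs parameterized by the vertex cover number, and proved W[1]-hardness for the feedback vertex number in non-happy graphs.

Two questions remain. Can the XP algorithm be replaced by an FPT algorithm, and if not, what is the right exponent? And can one at least recognize the graphs that have a spanner with $2n-4$ edges, the closest analog of a spanning tree in the happy setting?

Our approach comes from a different problem. Casteigts, Komusiewicz, and Morawietz [11] showed that it is NP-hard to decide whether a temporal graph has any nontrivial induced TC subgraph. They do not consider spanners, but we show that their connector gadget is well suited to them.

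### 1.1 Our contributions

The *excess* of a spanner is its number of edges minus $2n-4$. Throughout, $d$ is the vertex cover number of the underlying graph, and ETH is the Exponential Time Hypothesis.

> **Minimum Temporal Spanner**
> **Input:** A happy TC graph $\mathcal G$ and an integer $B$.
> **Question:** Does $\mathcal G$ have a spanner with at most $B$ edges?

We call the special case $B=2n-4$ **Optimal Temporal Spanner**.

**Theorem 1.1.** *Optimal Temporal Spanner is NP-complete. Moreover, for some $\epsilon>0$, it is NP-hard to distinguish happy graphs having a spanner with $2n-4$ edges from those having none with at most $(2+\epsilon)n$ edges.*

**Theorem 1.2.** *Optimal Temporal Spanner is W[1]-hard for $d$. Under ETH, it cannot be solved in time $f(d)\,n^{o(d)}$ for any computable $f$.*

For larger budgets, the exponent becomes almost quadratic.

**Theorem 1.3.** *Under ETH, Minimum Temporal Spanner cannot be solved in time $f(d)\,n^{O(d^{2-\epsilon})}$ for any $\epsilon>0$ and any computable $f$.*

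The next theorem shows that Theorem 1.2 is tight, and that Theorem 1.3 is tight up to $\epsilon$. Its second statement is a quantitative form of the XP result of [10], for which we claim no novelty.

**Theorem 1.4.** *For $e\ge0$, one can decide in time $n^{O(d+e)}$ whether a happy graph has a spanner of excess at most $e$. A minimum spanner can be found in time $n^{O(d^2)}$.*

These results have the following implications.

1. Unless P = NP, there is no XP algorithm parameterized by the excess, and the minimum excess cannot be approximated within any factor.
2. The problem is W[1]-hard on happy graphs for feedback vertex number, treedepth, and treewidth, since each is at most $d+1$. This extends the W[1]-hardness result of [10] to the happy setting.
3. Under ETH, Optimal Temporal Spanner cannot be solved in time $2^{o(n)}$.

### 1.2 Technical overview

In [11], each auxiliary vertex has an early route to a vertex $\alpha$ and a late route from a vertex $\omega$. These routes connect the auxiliary vertices to everything once a middle part, selected from the instance, is in place. They are too early or too late to help the middle part itself. Further connections are made through private intermediate vertices, which behave like one-way arcs.

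We use this idea to count edges. If the early and late edges are unavoidable, their cost is fixed, and only the middle part remains to be optimized.

In Section 2, the middle part is an optimal gossip scheme in which two hubs visit the selected vertices in opposite orders. Such schemes are classical [17] and also appear as spanners of shifted matching graphs [3]. All other vertices are attached by one early and one late edge, as in dismounting [12].

Section 3 turns the connector into a general reduction from a problem with prescribed demands. A related device is the interconnecting part in [4]. Ours has only unavoidable edges and barely increases the vertex cover.

Section 4 packs almost $d^2$ interacting choices around a vertex cover of size $d$. A near-quadratic exponent is known for Directed Steiner Network [14]. Our additional difficulty is that cover vertices must be reused, and they pass on everything they have received. We control this with points on a sphere, following Behrend [7] and Alon, Moitra, and Sudakov [2]. Encoding equalities by inequalities is inspired by [19].

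**Conventions.** We write $[q]=\{1,\dots,q\}$. We describe labelings by ordering the edges in *phases*. The edges receive distinct labels that respect the stated order, and remaining ties are broken arbitrarily. All constructed graphs are thus happy. We use freely that a walk with nondecreasing labels contains a temporal path with the same endpoints.

## 2 Hardness at the Gossip Bound

A *threshold formula* $\Phi$ has variables $x_1,\dots,x_k$ ranging over $[q]$. Each clause is a nonempty disjunction of literals $x_j\ge a$ or $x_j\le a$ with $a\in[q]$. A clause has at most one literal of each form per variable. Let $|\Phi|$ be the number of clauses.

**Theorem 2.1.** *From $\Phi$, one can construct in time polynomial in $k+q+|\Phi|$ a happy TC graph $\mathcal G$ with $n=(2k+1)(q+1)+4+|\Phi|$ vertices and a vertex cover of size $2k+5$, such that:*

*(a) If $\Phi$ is satisfiable, then $\mathcal G$ has a spanner with $2n-4$ edges.*

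*(b) If $\mathcal G$ has a spanner of excess $e$, then there are an assignment and a set of at most $2e$ variables such that every violated clause contains one of these variables.*

*Proof.* Let $m=2k+1$. The vertex cover consists of $\alpha,\alpha',\omega,\omega'$ and $b_1,\dots,b_m$, and we set $b_{m+1}=b_1$. The other vertices are one *clause vertex* per clause and the *candidates* $Z_i=\{z_{i,a}:a\in[q]\}$ for $i\in[m]$. The edges are as follows.

| Phase | Edges |
|---|---|
| 1 | $\{z,\alpha'\}$ for every candidate $z$ |
| 2 | $\{\alpha,\alpha'\}$ and $\{\omega,\omega'\}$ |
| 3 | $\{b_i,z\}$ for $i\in[m]$ and $z\in Z_i$, and the validation edges |
| 4 | $\{\alpha,z\}$ for every candidate $z$, and $\{\omega,b_i\}$ for $i\in[m]$ |
| 5 | $\{z,b_{i+1}\}$ for $i\in[m]$ and $z\in Z_i$, and $\{\alpha,\omega'\}$ and $\{\omega,\alpha'\}$ |
| 6 | $\{\omega',y\}$ for every candidate or clause vertex $y$ |

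**Selection gadget.** In phase 3, the vertex $b_i$ meets the candidates $z_{i,a}$ by increasing $a$ if $i$ is odd, and by decreasing $a$ if $i$ is even. In phase 4, the vertex $\omega$ meets $b_m,\dots,b_1$ in this order. The vertex $\alpha$ meets, for $j=1,\dots,k$ in turn,
$$z_{2j-1,1},\ z_{2j,1},\ z_{2j-1,2},\ z_{2j,2},\ \dots,\ z_{2j-1,q},\ z_{2j,q},$$
and finally the vertices of $Z_m$.

**Validation edges.** A literal $x_j\ge a$ in a clause $c$ gives an edge $\{c,b_i\}$ with $i=2j-1$. A literal $x_j\le a$ gives an edge $\{c,b_i\}$ with $i=2j$. In both cases, the edge is placed before $\{b_i,z_{i,a}\}$ and after all edges from $b_i$ to $Z_i$ that precede $\{b_i,z_{i,a}\}$.

**A satisfying assignment implies a spanner with $2n-4$ edges.** Take any assignment. Select $z_i=z_{i,x_j}$ for $i\in\{2j-1,2j\}$, and $z_m=z_{m,1}$. Then $\alpha$ meets $z_1,\dots,z_m$ in this order. Let $P_i=\{b_i,z_i\}$, and let the *core* be the subgraph formed by the four edges among $\alpha,\alpha',\omega,\omega'$ and the edges
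$$\{b_i,z_i\},\quad\{\alpha,z_i\},\quad\{\omega,b_i\},\quad\{z_i,b_{i+1}\}\qquad(i\in[m]).$$
By the end of phase 4, the following holds in the core.

- $z_i$ is reached from $\alpha,\alpha'$ and $P_1\cup\dots\cup P_i$.
- $b_i$ is reached from $\omega,\omega'$ and $P_i\cup\dots\cup P_m$.
- $\alpha$ is reached from $\alpha'$ and all $P_i$, and $\omega$ is reached from $\omega'$ and all $P_i$.
- $\alpha'$ is reached from $\alpha$, and $\omega'$ is reached from $\omega$.

The phase-5 edges form a perfect matching of the core. For each of them, every core vertex has already reached one of its endpoints. Hence the core is TC.

Add the phase-6 edge of every vertex outside the core, the phase-1 edge of every unselected candidate, and one validation edge of a true literal for every satisfied clause. Such a validation edge $\{c,b_i\}$ precedes $\{b_i,z_i\}$. Thus every unselected candidate and every satisfied clause vertex reaches a core vertex before the first core edge of that vertex. It therefore reaches the whole core by phase 5, and all other vertices through $\omega'$.

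If all clauses are satisfied, we obtain a spanner with $4m+4+2(n-2m-4)=2n-4$ edges. Since each clause is satisfied by some assignment, the argument also shows that $\mathcal G$ is always TC.

**A spanner of small excess implies a good assignment.** Let $H$ be a spanner of excess $e$. Call the edges of phases 1 and 3 *early*, and those of phases 5 and 6 *late*.

**Claim 2.2.** *$H$ contains all $m+4$ edges inside the vertex cover, an edge between $\alpha$ and $Z_i$ for each $i$, and both an early and a late edge at every candidate and clause vertex.*

*Proof of Claim.* Before phase 5, the vertex $\omega$ reaches only $\omega'$ and the $b_i$. Hence every candidate and clause vertex needs a late edge. The only temporal path from $\omega$ to $\alpha$ is $(\omega,\omega',\alpha)$. The only one from $\omega$ to $b_i$ is the edge $\{\omega,b_i\}$, because a candidate has a single phase-5 edge and $b_i$ has no phase-6 edge.

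Before phase 5, the vertex $\alpha$ reaches only $\alpha'$ and its neighbors in phase 4. Hence the only temporal path from $\alpha$ to $\omega$ is $(\alpha,\alpha',\omega)$. Likewise, each temporal path from $\alpha$ to $b_{i+1}$ has the form $(\alpha,z,b_{i+1})$ with $z\in Z_i$.

Finally, a path from a candidate or clause vertex to $\omega$ cannot end with $\{\omega',\omega\}$, the first edge of $\omega'$. So it enters some $b_i$ before phase 4, or enters $\alpha'$ before phase 3. Its first edge is therefore early. ◇

The claim accounts for $(m+4)+m+2(n-m-4)=2n-4$ edges. Call $i\in[m]$ *dirty* if one of the following holds, and *clean* otherwise:

- $H$ has at least two edges between $\alpha$ and $Z_i$.
- $H$ joins $b_i$ to a clause vertex that has at least two early edges in $H$.

A clause vertex with $p\ge2$ early edges contributes at least $p-1$ to the excess and makes $p\le2(p-1)$ indices dirty. So at most $2e$ indices are dirty. For clean $i$, let $z_i$ be the unique neighbor of $\alpha$ in $Z_i$ within $H$.

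**Claim 2.3.** *Let $i$ be clean. Let $P$ be a temporal path of $H$ that starts at $b_i$, or starts with a validation edge towards $b_i$. After $b_i$, the path uses at most one phase-3 edge, which leads to $Z_i$ or to a clause vertex. If $P$ contains $\alpha$, then it contains $(b_i,z_i,\alpha)$.*

*Proof of Claim.* Each phase-3 neighbor of $b_i$ in $H$ has no other phase-3 edge in $H$. This gives the first statement. The path has no edge of phase 1 or 2, so it cannot enter $\alpha$ from $\alpha'$ or $\omega'$. It therefore enters $\alpha$ from a candidate that it reached in phase 3, and this must be $z_i$. ◇

Call $x_j$ *clean* if $2j-1$ and $2j$ are clean. In this case write $z_{2j-1}=z_{2j-1,a}$ and $z_{2j}=z_{2j,a'}$. We show that $a\le a'$.

Consider a temporal path of $H$ from $b_{2j-1}$ to $b_{2j+1}$. By Claim 2.3, its last edge is not in phase 3. It is not $\{\omega,b_{2j+1}\}$ either, as this edge precedes $\{\omega,b_{2j-1}\}$. So the last edge comes from $Z_{2j}$ in phase 5. By Claim 2.3, this candidate was entered from $\alpha$, and the path contains $(z_{2j-1},\alpha,z_{2j})$. The order at $\alpha$ gives $a\le a'$.

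Set $x_j=a$ for each clean variable, and assign the at most $2e$ other variables arbitrarily. Let $c$ be a clause with only clean variables. A temporal path from $c$ to $\alpha$ starts with a validation edge $\{c,b_i\}$, which precedes $\{b_i,z_i\}$ by Claim 2.3. If its literal is $x_j\ge a_0$, then $x_j=a\ge a_0$. If its literal is $x_j\le a_0$, then $x_j=a\le a'\le a_0$. In both cases $c$ is satisfied. ∎

**The implications of this reduction.**

*Proof of Theorem 1.1.* Membership in NP is clear. Feige [15] showed that for some $\delta>0$, it is NP-hard to distinguish satisfiable 3-CNF formulas from those in which every assignment violates a $\delta$-fraction of the clauses. This holds when each clause has three distinct variables and each variable occurs five times.

Such a formula is a threshold formula with $q=2$ and $5k/3$ clauses, so $n\le15k$. In the unsatisfiable case, Theorem 2.1(b) gives $10e\ge5\delta k/3$, and hence $e\ge\delta n/90$. The theorem follows with $\epsilon=\delta/100$. ∎

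Implication 3 follows from the same encoding and the sparsification lemma [13], since $n$ is linear in the number of variables and clauses.

*Proof of Theorem 1.2.* Multicolored Clique with $k$ color classes is W[1]-hard, and under ETH it has no algorithm with running time $f(k)\,|V|^{o(k)}$ [13]. Pad each class to $q\ge2$ vertices with isolated vertices, and number each class by $[q]$. For each nonadjacent pair, say vertex $a$ of class $j$ and vertex $a'$ of class $j'\ne j$, add the clause
$$x_j\le a-1\ \vee\ x_j\ge a+1\ \vee\ x_{j'}\le a'-1\ \vee\ x_{j'}\ge a'+1,$$
omitting thresholds outside $[q]$. The satisfying assignments are exactly the multicolored cliques. Theorem 2.1 with $e=0$ completes the reduction, and $d\le2k+5$. ∎

## 3 A Connector Gadget with Unavoidable Edges

Let $\mathcal N$ be a happy graph with disjoint nonempty vertex sets $S$ and $T$, and let $D\subseteq S\times T$ be a set of *demands*. A set of edges *serves* $D$ if it contains a temporal path from $s$ to $t$ for each $(s,t)\in D$.

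**Lemma 3.1.** *Suppose that $\mathcal N$ serves $D$ and has a vertex cover $X\supseteq S\cup T$. Suppose also that $(S\times T)\setminus D$ is given as a union of $h\ge1$ rectangles $S_j\times T_j$. In polynomial time, one can extend $\mathcal N$ to a happy graph $\mathcal G$ with a vertex cover of size $|X|+3h+4$ and the following property. A set of edges is a spanner of $\mathcal G$ if and only if it contains all new edges and its part in $\mathcal N$ serves $D$.*

*Proof.* **Construction.** Add the vertices $\alpha$, $\omega$, $s_0,\dots,s_h$, $t_0,\dots,t_h$, and $x_1,\dots,x_h$. Together with $X$, they will form the vertex cover. Put
$$S'=S\cup\{s_0,\dots,s_h\},\qquad T'=T\cup\{t_0,\dots,t_h\},$$
and let $S_j'=S_j\cup\{s_j\}$ and $T'_j=T_j\cup\{t_j\}$ for $j\in[h]$. The *links* are the following ordered pairs:

- $(s,x_j)$ for $s\in S'_j$, and $(x_j,t)$ for $t\in T'_j$;
- the *direct links*, namely all pairs of $S'\times T'$ that lie neither in $S\times T$ nor in any $S_j'\times T_j'$.

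In particular, all pairs $(s,t_0)$ with $s\in S'$ and $(s_0,t)$ with $t\in T'$ are direct links. For each link $(x,y)$, add a vertex $\mathrm{con}_{x,y}$ with an *out-edge* to $x$ and an *in-edge* to $y$.

Let $U_\alpha$ consist of all vertices except $\alpha$, $\omega$, those of $S'$, and the vertices $\mathrm{con}_{s,t_0}$. Let $U_\omega$ consist of all vertices except $\alpha$, $\omega$, those of $T'$, and the vertices $\mathrm{con}_{s_0,t}$. The edges of $\mathcal G$ are as follows.

| Phase | Edges, in order |
|---|---|
| 1 | $\{\omega,t_1\}$; then $\{\alpha,v\}$ for $v\in U_\alpha$, beginning with $t_0,t_1$; then $\{\alpha,s_0\}$ |
| 2 | the out-edges at $S'$, beginning with those of the links to $t_0$ |
| 3 | the edges of $\mathcal N$ in their original order; at each $x_j$, the in-edges and then the out-edges |
| 4 | the in-edges at $T'$, ending with those of the links from $s_0$ |
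| 5 | $\{t_0,\omega\}$; then $\{\omega,v\}$ for $v\in U_\omega$, ending with $s_1,s_0$; then $\{s_1,\alpha\}$ |

No pair of vertices appears twice. The construction is symmetric under reversing time and exchanging $\alpha$ with $\omega$ and $S'$ with $T'$.

**The condition is sufficient.** Every $s\in S'$ reaches every $t\in T'$ within phases 2–4: in $\mathcal N$, by a direct link, or through some $x_j$.

Every vertex outside $S'$ reaches some $s\in S'$ no later than the first phase-2 edge of $s$. Indeed, $\mathrm{con}_{s,t_0}$ uses that edge itself, and the others reach $s_0$ in phase 1. Symmetrically, every vertex outside $T'$ is reached from some $t\in T'$ by a path starting no earlier than the last phase-4 edge of $t$. Concatenating these three kinds of paths connects all pairs.

**The condition is necessary.** Let $P$ be a temporal path from $s\in S'$ to $t\in T'$. If it used phase 1, it would start with $\{s_0,\alpha\}$ and could only continue to $s_1$, where it would end. So $P$ avoids phase 1 and, by symmetry, phase 5.

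Within phases 2–4, a link vertex can only be traversed from its out-edge to its in-edge. No link starts in $T'$, and the phase-3 edges at the $x_j$ are vertex-disjoint from $\mathcal N$. Hence $P$ lies in $\mathcal N$, follows one direct link, or follows two links $(s,x_j)$ and $(x_j,t)$.

It follows that the demands must be served in $\mathcal N$. It also follows that both edges of each link are needed: a direct link for its own pair, $(s,x_j)$ for the pair $(s,t_j)$, and $(x_j,t)$ for the pair $(s_j,t)$.

Next let $v\in U_\alpha\setminus\{t_0,t_1\}$, and consider a temporal path from $v$ to $t_0$. The edges $\{\alpha,t_0\}$ and $\{\omega,t_1\}$ precede all edges of $v$. So the path cannot enter $t_0$ from $\alpha$ or $\omega$, and it ends with $(s,\mathrm{con}_{s,t_0},t_0)$ for some $s\in S'$. The only possible earlier edge at $s$ is $\{\alpha,s_0\}$. The path thus starts with $(v,\alpha,s_0)$, and both edges are needed.

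Finally, fix $t\in T$. The vertices $\omega,t_0,t_1$ have no edges in phases 2 and 3. They cannot reach $t$ using only phases 4 and 5, since phase 4 consists of disjoint stars centered in $T'$ and $t$ has no phase-5 edge. Their paths to $t$ therefore require $\{t_0,\alpha\}$, $\{\omega,t_1\}$, and $\{t_1,\alpha\}$.

All edges of phase 1 are thus needed. By symmetry, so are those of phase 5. ∎

## 4 A Nearly Quadratic Exponent

We reduce from binary constraint satisfaction (CSP), using the following theorem. The *primal graph* of an instance $I$ joins two variables if they share a constraint, and $\|I\|$ is the size of $I$.

**Theorem 4.1 (Marx [18]).** *Let $\mathcal C$ be a recursively enumerable class of graphs of unbounded treewidth. If binary CSP instances $I$ with primal graph $\Gamma\in\mathcal C$ can be decided in time $f(\Gamma)\,\|I\|^{o(\mathrm{tw}(\Gamma)/\log\mathrm{tw}(\Gamma))}$, then ETH fails.*

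### 4.1 The primal graphs

Fix a constant $k\ge3$, on which all hidden constants in this section may depend. For a large integer $m$, let $A=[m]^k$ and $q=m^k$.

At least $q^2/2$ ordered pairs of $A$ consist of distinct points, and their squared distances lie in $[km^2]$. So some squared distance $\rho>0$ occurs for at least $q^2/(2km^2)$ pairs. View these pairs as the edges of a bipartite graph between a left and a right copy of $A$.

Some connected component has at least $\theta=q/(4km^2)$ edges per vertex. Let $R$ be its edge set and $r=|R|$. The component is bipartite, so it has at least $2\sqrt r$ vertices. This gives $4\theta^2\le r\le q^2$.

Let $\Pi=R^k$, so that $|\Pi|=\Omega(q^{2k-4})$. We write an element $((a_1,b_1),\dots,(a_k,b_k))$ of $\Pi$ as $(a,b)$, with $a,b\in A^k\subseteq\mathbb Z^{k^2}$. The geometric fact we need is
$$\|b-a\|^2=k\rho\qquad\text{for all }(a,b)\in\Pi.\tag{1}$$
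An *$i$-line* is a set of $r$ elements of $\Pi$ that agree outside position $i$. Let $\Gamma_m$ be the graph on $\Pi$ in which two elements are adjacent if they lie on a common line.

**Lemma 4.2.** $\mathrm{tw}(\Gamma_m)=\Omega(q^{2k-4})$.

*Proof.* Let $N=|\Pi|$. There is a set $W$ of at most $\mathrm{tw}(\Gamma_m)+1$ vertices whose removal leaves components of size at most $N/2$. Connect each ordered pair of vertices by changing positions $1,\dots,k$ in turn. At least $N^2/2$ of these paths meet $W$, and each vertex lies on at most $(k+1)N$ of them. Thus $|W|\ge N/(2k+2)$. ∎

### 4.2 Construction

Let $I$ be an instance with primal graph $\Gamma_m$ and domain $\Sigma$. A *local solution* of a line is an assignment to its elements that satisfies all constraints within it. We may assume that every line has one. Let $Y=|\Sigma|^r$. Number the elements of $\Sigma$, and the local solutions of each line, injectively by integers in $[Y]$. We build a happy graph $\mathcal N$.

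**Demands.** For $a\in A^k$, $i\in[k]$, and $c\in\{0,1\}$, create a *source* $s(a,i,c)$ and a *sink* $t(a,i,c)$. For all $\pi=(a,b)\in\Pi$, $i,i'\in[k]$, and $c,c'\in\{0,1\}$, there is a demand from $s(a,i,c)$ to $t(b,i',c')$. We denote it by $\delta=(\pi,i,c,i',c')$, and let $D$ be the set of demands.

**Selectors.** A *left selector* is a triple $(L,x,c)$, where $L$ is an $i$-line, $x$ is a left vertex of $R$, and $c\in\{0,1\}$. All $(a,b)\in L$ with $a_i=x$ have the same $a$. We call $a$ the *vector* of the selector and $s(a,i,c)$ its source. A *right selector* is defined in the same way from a right vertex of $R$. It has a vector $b$ and the sink $t(b,i,c)$.

The demand $\delta=(\pi,i,c,i',c')$ with $\pi=(a,b)$ belongs to the selectors
$$u(\delta)=(L,a_i,c)\qquad\text{and}\qquad v(\delta)=(L',b_{i'},c'),$$
where $L$ is the $i$-line and $L'$ the $i'$-line through $\pi$.

**Groups and ports.** An $i$-line determines the differences $g_j=b_j-a_j$ for $j\ne i$. Left selectors form a *group* if they have the same $i$, $x$, $c$, and $(g_j)_{j\ne i}$. Right selectors are grouped in the same way. Within a group, a selector is determined by its vector $p$. Order each group by increasing $\sum_{j\ne i}\langle g_j,p_j\rangle$, breaking ties by the lexicographic order of $p$.

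Each group has its own vertices called *ports*, indexed by $A\times[k]\times\{0,1\}$. The *left port* of $\delta$ is port $(b_i,i',c')$ of the group of $u(\delta)$. Its *right port* is port $(a_{i'},i,c)$ of the group of $v(\delta)$. Distinct demands of one selector have distinct ports in its group.

**Candidates and validation vertices.** For each selector $u$ and each local solution $\varphi$ of its line, create a *candidate* $(u,\varphi)$. For each demand $\delta$ and each $\nu\in[Y]$, create a *validation vertex* $w_{\delta,\nu}$.

For a local solution $\varphi$ of the line of $u(\delta)$ or $v(\delta)$, its *raw value* at $\delta$ is the number of $\varphi$ if $i=i'$, and the number of $\varphi(\pi)$ otherwise. Let $\mathrm{val}_\delta(\varphi)$ be the raw value if $c=c'$, and $Y+1$ minus the raw value if $c\ne c'$.

**Edges.** There are four phases. In phases 2 and 3, each group gives consecutive time *windows* to its selectors, in the order of the group. Each window has steps $1,\dots,2Y$.

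1. Each candidate of a left selector is joined to the source of that selector.
2. For each demand $\delta$, in the window of $u(\delta)$, the left port of $\delta$ is joined to each $(u(\delta),\varphi)$ at step $2\,\mathrm{val}_\delta(\varphi)-1$, and to each $w_{\delta,\nu}$ at step $2\nu$.
3. For each demand $\delta$, in the window of $v(\delta)$, the right port of $\delta$ is joined to each $w_{\delta,\nu}$ at step $2\nu-1$, and to each $(v(\delta),\varphi)$ at step $2\,\mathrm{val}_\delta(\varphi)$.
4. Each candidate of a right selector is joined to the sink of that selector.

The sources, sinks, and ports form a vertex cover. Each $g_j$ takes at most $(2m)^k=2^kq$ values, so there are $O(q^k)$ groups. The vertex cover therefore has size $O(q^{k+1})$.

Although many selectors share a port, a demand cannot use the window of another selector.

**Lemma 4.3.** *Every temporal path serving a demand $\delta$ consists of the following parts, for some $\nu$:*

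1. *an edge to a candidate of $u(\delta)$;*
2. *edges in the window of $u(\delta)$, ending at $w_{\delta,\nu}$;*
3. *edges in the window of $v(\delta)$, ending at a candidate of $v(\delta)$;*
4. *an edge to the sink.*

*Proof.* Phases 1 and 4 consist of disjoint stars centered at sources and sinks. Only validation vertices have edges in both phases 2 and 3. So the path enters a candidate of some left selector $u$, and moves in phase 2 to some $w_{\tilde\delta,\nu}$. It then moves in phase 3 to a candidate of some right selector $v$, and enters the sink.

Within each of phases 2 and 3, the edges of different groups are vertex-disjoint. Hence $u$ is in the group of $u(\tilde\delta)$ and does not come after it. Likewise, $v$ is in the group of $v(\tilde\delta)$ and does not come before it. In particular, $\delta$ and $\tilde\delta$ have the same $i,c,i',c'$.

Let $(a,b)$ and $(\tilde a,\tilde b)$ be their elements of $\Pi$, and put $g=\tilde b-\tilde a$. The vectors of $u$ and $v$ are $a$ and $b$. Since $a_i=\tilde a_i$ and $b_{i'}=\tilde b_{i'}$, the orders of the two groups give
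$$\langle g,a\rangle\le\langle g,\tilde a\rangle\qquad\text{and}\qquad\langle g,\tilde b\rangle\le\langle g,b\rangle.\tag{2}$$
Therefore $\langle g,b-a\rangle\ge\|g\|^2$. By (1), the vectors $g$ and $b-a$ have the same length, so $b-a=g$.

Both inequalities in (2) are then equalities. The tie-breaking rule gives $a\le_{\rm lex}\tilde a$ and $\tilde a+g\le_{\rm lex}a+g$, and so $a=\tilde a$. Thus $\tilde\delta=\delta$, $u=u(\delta)$, and $v=v(\delta)$. The phase-2 part of the path starts and ends in the window of $u$, so it stays in that window. The same holds for phase 3 and $v$. ∎

Let $B$ be the number of selectors plus $4|D|$.

### 4.3 A solution of $I$ implies a cheap network

**Lemma 4.4.** *If $I$ is satisfiable, then $B$ edges of $\mathcal N$ serve $D$.*

*Proof.* Fix a solution. For each selector, choose the candidate given by restricting the solution to its line, and take all edges of this candidate. For each demand $\delta$, the chosen candidates of $u(\delta)$ and $v(\delta)$ have the same value $\nu$ under $\mathrm{val}_\delta$. Take both edges of $w_{\delta,\nu}$. The resulting path uses steps $2\nu-1$ and $2\nu$ in each of its two windows, so it is temporal. We have used one edge per selector and four per demand. ∎

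### 4.4 A cheap network implies a solution of $I$

**Lemma 4.5.** *If at most $B$ edges of $\mathcal N$ serve $D$, then $I$ is satisfiable.*

*Proof.* Fix one path per demand. By Lemma 4.3, the path of $\delta$ uses both edges of some $w_{\delta,\nu}$. This accounts for $2|D|$ edges.

Consider a left selector with $\Delta\ge1$ demands, and suppose their paths use $p$ of its candidates. The initial parts of these paths connect the source to $\Delta$ distinct ports, using only edges at these candidates. Their union is connected and has at least $1+\Delta+p$ vertices, hence at least $\Delta+p$ edges. The same holds for right selectors.

All these edge sets are disjoint, and $p\ge1$. The budget thus forces $p=1$ for every selector $u$. Let $\varphi_u$ be the local solution of its candidate. The path of $\delta$ must then visit, in order, the source, $(u(\delta),\varphi_{u(\delta)})$, the left port, some $w_{\delta,\nu}$, the right port, $(v(\delta),\varphi_{v(\delta)})$, and the sink. Since it is temporal,
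$$\mathrm{val}_\delta(\varphi_{u(\delta)})\le\nu\le\mathrm{val}_\delta(\varphi_{v(\delta)}).$$

Fix $\pi,i,i'$. Let $\lambda_c$ and $\mu_{c'}$ be the raw values chosen by the left and right selectors of $(\pi,i,c,i',c')$. The four choices of $(c,c')$ give
$$\lambda_0\le\mu_0\le\lambda_1\le\mu_1\le\lambda_0,$$
so all four values are equal.

Take first $i=i'$. On a given line, the selectors at the two endpoints of any edge of $R$ choose the same local solution. As $R$ is connected, all selectors of the line choose the same local solution.

Now take $i\ne i'$. The local solutions of any two lines through $\pi$ agree at $\pi$. They therefore define one assignment on $\Pi$. Every constraint lies within a line, so this assignment satisfies $I$. ∎

### 4.5 Proof of Theorem 1.3

Suppose that Minimum Temporal Spanner is solvable in time $f(d)\,n^{O(d^{2-\epsilon})}$, where $0<\epsilon<1$. Choose $k=\lceil8/\epsilon\rceil$. Given $I$ with primal graph $\Gamma_m$, construct $\mathcal N$. If $\mathcal N$ does not serve $D$, then $I$ is unsatisfiable by Lemma 4.4.

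Otherwise, observe that a source with vector $a$ and a sink with vector $b$ fail to form a demand exactly when $(a_j,b_j)\notin R$ for some $j$. These pairs are the union of $kq$ rectangles, one for each $j\in[k]$ and $x\in A$, given by the conditions $a_j=x$ and $(x,b_j)\notin R$.

Lemma 3.1 now yields a happy TC graph $\mathcal G$ with $d=O(q^{k+1})$. Let $C$ be the number of new edges. By Lemmas 4.4 and 4.5, $\mathcal G$ has a spanner with at most $B+C$ edges if and only if $I$ is satisfiable.

The size of $\mathcal G$ and the time to build it are at most $f_1(m)\,\|I\|^{O(q^2)}$ for some function $f_1$. Hence $I$ can be decided in time $f_2(m)\,\|I\|^{O(q^\gamma)}$ for some function $f_2$, where
$$\gamma=2+(k+1)(2-\epsilon)<2k-4.$$
By Lemma 4.2, we have $q^\gamma=o(\mathrm{tw}(\Gamma_m)/\log\mathrm{tw}(\Gamma_m))$. Theorem 4.1 then implies that ETH fails. ∎

## 5 Upper Bounds

We now prove Theorem 1.4. As in [10], the idea is that only a few vertices outside a vertex cover need individual attention. Let $X$ be a minimum vertex cover of a happy TC graph $\mathcal G$ with $n\ge4$, and let $Z$ be the set of remaining vertices.

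Given a spanner $H$ and $x\in X$, consider the vertices of $Z$ whose first edge in $H$ leads to $x$. Let $y_x$ be the one for which this edge is latest. Among those whose last edge leads to $x$, let $y'_x$ be the one for which this edge is earliest. Either vertex is undefined if the corresponding set is empty.

Let $F$ be a TC subgraph with vertex set $K\supseteq X$. A vertex $z\notin K$ is *attachable* to $F$ if it has both of the following:

- an edge $\{z,x\}$ earlier than some edge $\{x,y\}$ that is the first edge of $y$ in $F$;
- an edge $\{z,x'\}$ later than some edge $\{x',y'\}$ that is the last edge of $y'$ in $F$.

If all vertices outside $K$ are attachable, adding these edges to $F$ gives a spanner with at most $|E(F)|+2(n-|K|)$ edges. Indeed, one can enter $F$ at the first edge of some $y$, follow a temporal path to any $y'$, and leave after the last edge of $y'$.

**Lemma 5.1.** *Let $H$ be a spanner of excess at most $e$. There is a TC subgraph $F$ with vertex set $K\supseteq X$ and at most $10d+3e$ edges such that all other vertices are attachable and $|E(F)|+2(n-|K|)=|E(H)|$.*

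*Proof.* Let $K$ consist of $X$, all $y_x$ and $y'_x$, and all vertices of $Z$ whose degree in $H$ is not $2$. Put $F=H[K]$. The edge count and attachability follow from the definitions.

At most one vertex of $Z$ has degree $1$, as two such vertices could not reach each other in both directions. Moreover, $\sum_{z\in Z}(\deg_H z-2)\le2d-4+e$. So at most $2d-3+e$ vertices of $Z$ have degree at least $3$. This gives $|K|\le5d+e$ and $|E(F)|\le2|K|-4+e\le10d+3e$.

It remains to show that $F$ is TC. Let $P$ be a temporal path of $H$ from $s\in K$ to $t\in K$. Suppose it leaves $K$, and let $\{x,z\}$ be the first edge on which it does so. As $z$ has degree $2$, this is the first edge of $z$, and it precedes $\{x,y_x\}$. So $s$ reaches $t$ in $F$ provided that $y_x$ does. Moreover, the first edge of $y_x$ is strictly later than the first edge of $s$ in $H$. Downward induction on the time of the first edge of $s$ completes the proof. ∎

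*Proof of Theorem 1.4.* Compute $X$, and enumerate all subgraphs $F$ with at most $10d+3e$ edges. For each, test whether it is TC, whether it contains $X$, whether all other vertices are attachable, and whether $|E(F)|+2(n-|K|)\le2n-4+e$. By Lemma 5.1, this decides the problem and finds a spanner if one exists. The running time is $n^{O(d+e)}$.

For the second statement, it suffices to show that $\mathcal G$ has a spanner of excess $O(d^2)$. Define $y_x$ and $y'_x$ with respect to $H=\mathcal G$. From each vertex of $X$ and each $y_x$, take a spanning tree of temporal paths starting there [16]. Prune it to the paths that end in $X$ or at some $y'_x$. Every remaining non-root vertex of $Z$ is some $y'_x$ or has a child in $X$, so each tree has at most $3d$ edges.

Take these at most $2d$ trees, together with the first and last edge of every vertex of $Z$. Each vertex of $Z$ reaches some $y_x$ by the time of the first edge of $y_x$. It is also reached from some $y'_x$ starting at the last edge of $y'_x$. The result is therefore a spanner, and it has at most $2n+6d^2$ edges. ∎

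## 6 Conclusion

Minimum Temporal Spanner is W[1]-hard for the vertex cover number on happy graphs, and its hardness already appears at the smallest possible budget. Under ETH, the best exponent is linear in $d$ at the gossip bound and nearly quadratic in general. Several questions remain.

- Can Theorem 1.3 be improved to exclude time $f(d)\,n^{o(d^2)}$? Our construction loses a factor $d^\epsilon$ in the exponent.
- Is Optimal Temporal Spanner NP-hard on happy cliques? Our proof relies on missing edges to make other edges unavoidable, so it does not apply to them.
- Given a happy graph that has a spanner with $2n-4$ edges, can a spanner with $O(n)$ edges be found in polynomial time?
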